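\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title[Commuting elements in elliptic algebras]{Commuting elements and their centralizers in elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odesskii and Rubtsov found a commuting family in the elliptic algebra $Q_{2m}(\cE,\eta)$. It lies in a subspace $J$, defined by vanishing conditions, which exists in $Q_n(\cE,\eta)$ for every $n\ge5$. For $\eta$ of infinite order we determine all commuting pairs in $J$: they form three series and eight exceptional families. The Odesskii--Rubtsov family, and every maximal family of dimension at least three modulo the Casimir elements, generates with these elements a polynomial algebra in $\lfloor n/2\rfloor+1$ variables. We prove that this algebra is the centralizer of each of its non-central elements. In particular it is maximal commutative.
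\end{abstract}

\maketitle

\subsection*{Introduction}

This paper asks how many integrable systems of the Odesskii--Rubtsov kind an elliptic algebra carries, and whether any of them can be enlarged.

The elliptic algebras $Q_n(\cE,\eta)$ of Feigin and Odesskii \cite{FO,Od1} are flat deformations of the polynomial ring in $n$ variables. Odesskii and Rubtsov \cite[Theorem 3.1]{OR} constructed commuting elements $f(u)$ of degree $m$ in $Q_{2m}(\cE,\eta)$, using the determinant construction of Enriquez and Rubtsov \cite{ER}. They asked for an analogue for odd $n$. They also conjectured that their elements quantize the Lenard scheme of Odesskii's compatible brackets \cite{Od2}.

Larger families of compatible brackets were found later by Odesskii and Wolf \cite{OW} and by Hua and Polishchuk \cite{HP}. Gaiur and Roubtsov \cite{GR} developed the determinant construction towards the Calogero--Moser and Ruijsenaars systems. Related difference operators appear in the work of Nazzal, Nedelin and Razamat \cite{NNR}. We know of no converse to the theorem of \cite{OR}, and of no result on the maximality of its family. For argument shift subalgebras, maximality was proved by Tarasov and by Panyushev and Yakimova (see \cite{PY}).

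We answer both questions for all $n\ge5$, even or odd, and all $\eta$ of infinite order. The elements $f(u)$ belong to a space $J$ whose bosonization consists of first order difference operators. Theorem \ref{main} is a necessary and sufficient condition for two elements of $J$ to commute, with all solutions given by a product formula. Its proof does not use the theorem of \cite{OR}, which is the even case of one of three series of solutions. Theorem \ref{centr} computes centralizers, with no genericity assumption on the parameters. For example, an element of $Q_{2m}(\cE,\eta)$ which commutes with a single $f(u)$ is a polynomial in the $f(v)$ and the two Casimir elements. Finally, we show that the conjecture on the Lenard scheme fails for $n=8,12,16,\dots$.

Several of our tools are borrowed. Bosonization, specialization to strings and the Casimir elements are due to Feigin and Odesskii; see also the Gordon filtration of \cite{FHHSY}. We reprove what we need of them. The argument of \S\ref{nec} is an elliptic variant of the Ore--Sato description of hypergeometric terms. Divisibility conditions like those of \S\ref{suff} are used by Rains \cite{Ra}.

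\section{Commuting families in crossed products}

Let $X$ be an abelian variety and $K=\CC(X)$. Let $\cR=\bigoplus_{\mu\in\ZZ^q}Kx_\mu$ be a graded algebra in which $x_0=1$, each $x_\mu$ is invertible, and conjugation by $x_\mu$ acts on $K$ as a translation of $X$. We call $\cR$ a \emph{crossed product over $X$}. Once $\ZZ^q$ is ordered, $\cR$ embeds in the Malcev--Neumann skew field $\widehat\cR$ of series with well-ordered support \cite{Ne}. The following is a version of the usual trace obstruction to the Weyl relation.

\begin{prop}\label{trace}
Every finite-dimensional complex Lie subalgebra of $\widehat\cR$ is abelian.
\end{prop}

\begin{proof}
Let $a$ be a meromorphic function and $\omega$ a test form in a coordinate chart. By the theorem of Herrera and Lieberman \cite{HL}, the limit $\lim_{\epsilon\to0}\int_{|g|>\epsilon}a\omega$ exists and is independent of the holomorphic function $g\ne0$ vanishing on the poles of $a$. Integration against Haar measure therefore defines a translation invariant linear functional on $K$ with $1\mapsto1$. Apply it to the constant term of a series. For $y\in Kx_\mu$ and $z\in Kx_{-\mu}$, the function $yz$ is a translate of $zy$. So we obtain a trace on $\widehat\cR$, and $1$ is not a commutator.

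Suppose that $\operatorname{ad}x\neq0$ on the subalgebra. If $[x,y]=cy$ with $c\ne0$ and $y\ne0$, then $[xy^{-1},y]=c$. Otherwise $\operatorname{ad}x$ is nilpotent, and there is $y$ with $z=[x,y]\ne0$ and $[x,z]=0$. Then $[x,yz^{-1}]=1$. Both cases are impossible.
\end{proof}

\section{Elliptic algebras and their leading terms}

Let $\cE=\CC/\Gamma$ with $\Gamma=\ZZ+\tau\ZZ$, and let $\eta\in\CC$ have infinite order in $\cE$. We put
\[
h=n\eta,\qquad p=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad \delta=\frac2{n-2p},\qquad N=\delta p+1=\frac{n\delta}2 .
\]
Thus $\delta=1$ for even $n$ and $\delta=2$ for odd $n$. We assume $n\ge5$ except in Lemma \ref{lead}. We often use the fact that an elliptic function invariant under a nonzero multiple of the shift $u_i\mapsto u_i+h$ is independent of $u_i$.

\subsection{Theta functions and the algebra}

Let $\mathsf Q$ be a quadratic polynomial on $\CC^q$, taken modulo constants, whose quadratic part $\mathsf q$ has an integer symmetric matrix. A meromorphic function $f$ has \emph{index} $\mathsf Q$ if, for $a\in\ZZ^q$,
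\begin{align*}
f(u+a)&=(-1)^{\mathsf q(a)}f(u),\\
f(u+\tau a)&=(-1)^{\mathsf q(a)}e^{-\pi i(\mathsf Q(u+\tau a)-\mathsf Q(u))/\tau}f(u).
\end{align*}
Indices add under multiplication, and the odd Jacobi function $\theta(z)$ has index $z^2$. For $v\in\ZZ^q$ we call $\mathsf q(v)$ the \emph{degree of $f$ along $v$}. If $f\neq0$ is entire, this degree counts the zeros of $t\mapsto f(u+tv)$ on $\cE$ for generic $u$, so $\mathsf q\ge0$. An entire function is independent of any variable absent from its index.

Let $\Theta_{r,c}$ be the space of entire functions of index $rz^2-2cz$; they have \emph{order} $r$. We write $\Theta_r$ when $c$ does not matter. For $P,P'\in\Theta_{2,c}$,
\begin{equation}\label{wedge}
P(x)P'(y)-P'(x)P(y)=\const\cdot\theta(x-y)\theta(x+y-c).
\end{equation}

The algebra $Q=Q_n(\cE,\eta)$ is $\bigoplus_dV_d$, where $V_d=S^d\Theta_{n,(d-1)h}$ consists of symmetric functions of $d$ variables. Put
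\[
(f\circ g)(z)=\sum_{I\sqcup I'}f\big((z_i)_{i\in I}\big)\,g\big((z_j)_{j\in I'}\big)\prod_{i\in I,\,j\in I'}\frac{\theta(z_i-z_j-h)}{\theta(z_i-z_j)} .
\]
The product in $Q$ is $fg=f\circ g(\,\cdot-2d\eta)$ for $f\in V_d$. Here and below, a scalar shift applies to all arguments. This is the algebra of \cite[\S2.2]{OR}, after shifting the arguments in degree $d$ by $(d-1)\eta$ and multiplying by an exponential and a constant.

\subsection{Bosonization}

A \emph{string} of length $r$ is a sequence $x,x+h,\dots,x+(r-1)h$, and $[x]_r$ is the product of the values of $\theta$ on it. For $\mu\in\ZZ_{\ge0}^q$, let $u^\mu$ be the collection of strings of lengths $\mu_i$ starting at the points $u_i$. Put $L_\mu(u)=\prod_{i,j}[u_j-u_i+h]_{\mu_j}$. For $f\in V_d$ and $Y=(y_1,\dots,y_{d-|\mu|})$, define
\begin{multline*}
f_\mu(u;Y)=\prod_{i<j}\frac{\theta(u_i-u_j+(\mu_i-\mu_j)h)}{\theta(u_i-u_j)}\\
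\times\frac{f(u^\mu,Y)}{L_\mu(u)\prod_{i,a}\theta(y_a-u_i+h)\,\theta(y_a-u_i-\mu_ih)} .
\end{multline*}

\begin{lemma}
For $f\in V_d$ and homogeneous $g\in Q$,
\begin{equation}\label{spec}
(fg)_\la(u;\cdot)=\sum_{\mu+\nu=\la}f_\mu(u;\cdot)\circ g_\nu(u+h\mu-2d\eta;\ \cdot-2d\eta).
\end{equation}
\end{lemma}

\begin{proof}
A term of the product vanishes at $(u^\la,Y)$ unless $f$ receives an initial segment of each string. Let these segments have lengths $\mu_i$. The factors joining two points of the strings telescope to
\[
\prod_{i,j}\ \prod_{\mu_j<r\le\la_j}\frac{\theta(u_j-u_i+rh)}{\theta(u_j-u_i+(r-\mu_i)h)}=\frac{L_\la(u)}{L_\mu(u)L_\nu(u+h\mu)} .
\]
The factors joining $y$ to the $i$-th string give $\theta(y-u_i-\la_ih)/\theta(y-u_i-\mu_ih)$ if $f$ receives $y$. They give $\theta(y-u_i+h)/\theta(y-u_i-\mu_ih+h)$ if $g$ receives $y$. This proves \eqref{spec}.
\end{proof}

Let $B_q$ be generated by the meromorphic functions of $u_1,\dots,u_q$ and commuting invertible elements $e_1,\dots,e_q$, with $e^\mu g(u)=g(u+h\mu-2|\mu|\eta)e^\mu$. Formula \eqref{spec} with empty $Y$ says that
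\[
\phi_q(f)=\sum_{|\mu|=d}f_\mu(u)e^\mu,\qquad f\in V_d,
\]
defines a homomorphism $Q\to B_q$. Its values are $S_q$-invariant. All terms of \eqref{spec} have the same index. So the monomials $g(u)e^\mu$, with $g$ meromorphic of the index of $f_\mu$, generate together with their inverses a crossed product $\cR_q\supset\phi_q(Q)$ over $\cE^q$.

The algebra $Q$ is generated by $V_1$. Indeed, $\phi_n(V_1)$ spans the linear forms in $e_1,\dots,e_n$ over the meromorphic functions. Hence $\phi_n(V_1^d)$ spans the forms of degree $d$, and $\dim V_1^d\ge\dim V_d$.

\subsection{Leading terms}

Let $\ve_i$ be the standard basis of $\ZZ^q$. Order exponents first by $|\mu|$. For $|\mu|=|\nu|$, put $\mu>\nu$ if the last nonzero entry of $\mu-\nu$ is negative. This order is compatible with addition, and the largest element of an $S_q$-orbit is weakly decreasing.

For $0\ne f\in V_d$, let $\mu=\mu(f)$ be the largest partition of $d$ with $f(u^\mu)\not\equiv0$. Set
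\begin{equation}\label{sigma}
\sigma(f)=\frac{f(u^\mu)}{\prod_i[h]_{\mu_i}\prod_{i<j}[u_j-u_i+h]_{\mu_j}[u_i-u_j+(\mu_i-\mu_j+1)h]_{\mu_j}} .
\end{equation}

\begin{lemma}\label{lead}
Let $n\ge2$, let $0\neq f\in S^d\Theta_{n,c}$ with any $c$, and let $\mu=\mu(f)$. Then $\sigma(f)$ is entire, and the quadratic part of its index is
\begin{equation}\label{form}
\mathsf q_\mu(v)=n\sum_i\mu_iv_i^2-2\sum_{i<j}\mu_j(v_i-v_j)^2 .
\end{equation}
The partition $\mu$ has at most $p+1$ parts. If $p\ge1$, then
\begin{equation}\label{dir}
\mathsf q_\mu(\ve_p-\delta\ve_{p+1})=(n-2p+2)(\mu_p-\delta\mu_{p+1})\ge0 .
\end{equation}
In particular $\mu_p\ge\delta\mu_{p+1}$.
\end{lemma}

\begin{proof}
The zeros of the denominator in \eqref{sigma} are simple. They lie at $u_j-u_i=rh$, where $i<j$ and either $-\mu_j\le r<0$ or $\mu_i-\mu_j<r\le\mu_i$. There the two strings regroup into their union and their intersection, and the union is longer than $\mu_i$. The new partition exceeds $\mu$, so the numerator vanishes.

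Formula \eqref{form} is read off from \eqref{sigma}, and \eqref{dir} follows by substitution. If $\mu$ had $l\ge p+2$ parts, the coefficient of $v_l^2$ would be $\mu_l(n-2l+2)\le0$, while that of $v_1v_l$ would be $4\mu_l\ne0$. This contradicts $\mathsf q_\mu\ge0$.
\end{proof}

Thus $\phi_{p+1}$ is injective. The largest term of $\phi_{p+1}(f)$ is $\Delta_\mu^{-1}\sigma(f)e^\mu$, where $\Delta_\mu=\prod_{i<j}[u_i-u_j]_{\mu_i-\mu_j}$. Since $\Delta_{\mu+\nu}(u)=\Delta_\mu(u)\Delta_\nu(u+h\mu)$, the \emph{leading term}
\[
\lt(f)=\sigma(f)e^{\mu(f)}\in B_{p+1}
\]
is multiplicative. For inhomogeneous $f$ we use the component of highest degree.

In $B_{p+1}$ we also use the coordinates $u_1,\dots,u_p$ and $s=\delta(u_1+\dots+u_p)+u_{p+1}$. Consider the following two partitions of $N$, written with $p+1$ entries:
\[
\beta=(\delta+1,\delta,\dots,\delta,0),\qquad\gamma=(\delta,\dots,\delta,1).
\]
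The first is the smallest partition of $N$ with at most $p$ parts. By \eqref{dir}, $\mu-\mu_{p+1}\gamma$ is a partition whenever $\mu=\mu(f)$.

The elements $e_1,\dots,e_p$ commute with $s$. The element $T_i=e_i(e_1\cdots e_p)^\delta$ shifts $u_i$ by $h$ and fixes the other new coordinates; we write $T_i(g)$ for the shifted function. The element $e^\gamma$ fixes $u_1,\dots,u_p$ and shifts $s$ by $(1-\delta)h$. In particular $s$ is central for even $n$.

\subsection{Casimir elements}

Put $Z=V_N\cap\ker\phi_p$.

\begin{prop}\label{cas}
Every nonzero $C\in Z$ has $\mu(C)=\gamma$, and $\sigma$ identifies $Z$ with $\Theta_{2/\delta,\,ph}$ in the variable $s$. The elements of $Z$ are central. They vanish whenever their arguments contain a string of length $\delta+1$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{dir}. Write $z_{ij}=z_i-z_j$. For even $n$, take
\[
C=\vartheta\Big(\sum z_i\Big)\prod_{i\ne j}\theta(z_{ij}+h),\qquad\vartheta\in\Theta_{2,ph}.
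\]
Then $\sigma(C)=\const\cdot\vartheta(s)$. For odd $n$, take the following function, modelled on the Moore--Read Pfaffian:
\[
C=\theta\Big(\sum z_i-2ph\Big)\prod_{i<j}\frac{\theta(z_{ij}+h)\theta(z_{ij}-h)}{\theta(z_{ij})}\cdot\operatorname{Pf}(a_{ij})_{i,j=1}^{n+1}.
\]
Here $a_{ij}=\zeta(z_{ij}+h)+\zeta(z_{ij}-h)$ for $i,j\le n$, with $\zeta=\theta'/\theta$, and $a_{i,n+1}=1$ for $i\le n$.

A shift of $z_i$ by a period adds a multiple of the last row and column to the $i$-th ones, so the Pfaffian is elliptic. It is also antisymmetric in the $z_i$. Hence $C\in V_n$. On a string of length three, two factors of the product vanish, and a term of the Pfaffian cancels at most one of them. At $u^\gamma$ exactly one term survives, and it gives $\sigma(C)=\const\cdot\theta(s-ph)\ne0$.

In both cases the index of $\sigma(C)$ involves only $s$, so these elements exhaust $Z$.

Let $\ell\in V_1$. If $[C,\ell]\in\ker\phi_p$ were nonzero, its leading partition would be $\gamma+\ve_1$, by \eqref{dir}. But $\lt(C)$ commutes with $\lt(\ell)=\const\cdot\ell(u_1)e_1$. Hence $C$ commutes with $V_1$ and is central.
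\end{proof}

\begin{lemma}\label{even}
Let $n$ be even. Let $k,k'\in Q$ be nonzero, with $\mu(k)=\mu(k')+r\gamma$ and $\mu(k')_{p+1}=0$. For generic $u_1,\dots,u_p$, the function $\sigma(k)$ of $s$ lies in the span of the products of $r$ elements of $\sigma(Z)$.
\end{lemma}

\begin{proof}
We may assume that $k$ is homogeneous. Let $r_0\le r$ be minimal such that $k_\nu(u;y_1,\dots,y_{r_0})\not\equiv0$ for some $\nu\in\ZZ_{\ge0}^p$. At $y_a=u_i-h$ and at $y_a=u_i+\nu_ih$, the variable $y_a$ prolongs a string. So by minimality every $k_\nu$ with $r_0$ free variables has no poles in them, and lies in $S^{r_0}\Theta_2$. By Lemma \ref{lead} with $n=2$, a nonzero element of this space does not vanish identically on strings of length $r_0$. The maximality of $\mu(k)$ now gives $r_0=r$.

Take for $\nu$ the first $p$ parts of $\mu(k)$. For fixed $u$, the function $\sigma(k)$ lies in the image of $S^r\Theta_2$ under a linear map which depends only on $u$ and $\mu(k)$. This image has dimension at most $r+1$. It contains the functions $\sigma(C_1\cdots C_rk')$ with $C_i\in Z$, and these already span a space of dimension $r+1$.
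\end{proof}

\section{Integrable systems of first order}

\subsection{The space $J$ and the commuting families}

Let $J\subset V_N$ consist of the functions which vanish whenever their arguments contain a string of length $\delta+2$, or two strings of length $\delta+1$. Equivalently, all exponents occurring in all $\phi_q(f)$ satisfy
\begin{equation}\label{supp}
\sum_i\max(\mu_i-\delta,0)\le1 .
\end{equation}
We have $Z\subset J$. Put $u'=(u_2,\dots,u_p)$. The \emph{symbol} $F(u_1;u')$ of $f\in J$ is the right side of \eqref{sigma} with $\mu=\beta$. It is zero for $f\in Z$, and equals $\sigma(f)$ otherwise. Let $\hat u_i$ be the list $u_1,\dots,u_p$ without $u_i$, and put $F_i=F(u_i;\hat u_i)$. Then
\begin{equation}\label{first}
\phi_p(f)=\sum_{i=1}^p\frac{F_i}{\prod_{j\ne i}\theta(u_i-u_j)}\,T_i .
\end{equation}
With $S=u_1+\dots+u_p$, formula \eqref{sigma} gives the index of $F$ as
\begin{equation}\label{index}
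nu_1^2+4hu_1+2\sum_{i=1}^pu_i^2+2\delta S^2-2(N-2\delta)hS .
\end{equation}

\begin{lemma}\label{lift}
The symbol identifies $J/Z$ with the space of all entire functions of index \eqref{index} which are symmetric in $u'$.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. Let $W\subset V_p$ consist of the multiples of $\prod_{i\ne j}\theta(z_i-z_j+h)$. The exponents occurring in $\phi_q(W)$ have entries $0$ and $1$, so $W^\delta V_1\subset J$.

We claim that $\phi_p(W^\delta)$ consists of all $w(u)(e_1\cdots e_p)^\delta$, where $w$ is symmetric and entire, of a fixed index with quadratic part $2\sum u_i^2+2\delta S^2$. This is clear for $\delta=1$.

For $\delta=2$, recall that the addition map $S^p\cE\to\cE$ is the projective bundle of a stable bundle $\mathcal A$ of rank $p$ and degree $1$ \cite{At}. The two factors of $W^2$ give the spaces $H^0(\mathcal A\otimes L)$ and $H^0(\mathcal A\otimes L')$, with $L,L'$ of degree $2$. The target is $H^0(S^2\mathcal A\otimes L\otimes L')$. By Butler's theorem \cite{Bu}, the map $H^0(\mathcal F)\otimes H^0(\mathcal F')\to H^0(\mathcal F\otimes\mathcal F')$ is onto for semistable bundles of slopes $>2$ on an elliptic curve. As $S^2\mathcal A$ is a direct summand of $\mathcal A\otimes\mathcal A$, the claim follows.

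The symbols of $W^\delta V_1$ are therefore the restrictions to $y=u_1$ of all $S_p$-invariant sections of a line bundle on $\cE\times\cE^p$, with quadratic form $ny^2+2\sum u_i^2+2\delta S^2$. Given $F$, the sections $F_i$ on the divisors $y=u_i$ agree on intersections. They glue on the union, which has simple normal crossings. The form
\[
ny^2+2\sum u_i^2+2\delta S^2-\sum(y-u_i)^2=(n-2p)y^2+\sum(y+u_i)^2+2\delta S^2
\]
is positive definite. So the twist of our bundle by the ideal of the union is ample, and its $H^1$ vanishes. The glued section extends, and we average the extension over $S_p$.
\end{proof}

Write $u_I=\sum_{i\in I}u_i$. Given nonzero $\Psi_k\in\Theta_{n_k,c_k}$, with $n_k\ge0$ and $1\le k\le p$, put
\[
G=\prod_{1\in I\subset\{1,\dots,p\}}\Psi_{|I|}(u_I),\qquad\Sigma_r=\sum_{k\geq r}n_k\binom{p-r}{k-r}.
\]
Thus $\Sigma_r$ is the sum of $n_{|I|}$ over the sets $I$ containing $r$ given elements. Put $b=\Sigma_3+2-2\delta$ if $p\ge3$, and $b=2$ if $p=2$. We call $G$ \emph{admissible} if $b\ge0$ and
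\begin{equation}\label{adm}
\Sigma_1=n+2+2\delta,\qquad\Sigma_2=2\delta,\qquad\sum_kc_k\binom{p-1}{k-1}=(N-2\delta-2)h .
\end{equation}
All possible $(n_1,\dots,n_p)$ are listed in \S\ref{list}. Since $\Sigma_3\le\Sigma_2$, we have $b\in\{0,1,2\}$.

Conditions \eqref{adm} say that \eqref{index} minus the index of $G$ does not involve $u_1$. This difference then equals
\begin{equation}\label{Pindex}
b\sum_{j\ge2}u_j^2+(2-b)S'^2-2cS',\qquad S'=u_2+\dots+u_p,
\end{equation}
for some $c$. Let $\cP$ be the space of symmetric entire functions of $u'$ of this index. Define
\[
H_G=\{f\in J:\ \text{the symbol of $f$ lies in }G\cP\}.
\]
By Lemma \ref{lift}, $H_G/Z\cong\cP$.

If $b=0$, then $\cP$ is $\Theta_{2,c}$ in the variable $S'$. If $b=1$ or $b=2$, then $\cP$ contains, respectively, the functions
\begin{equation}\label{Pt}
P^t=\theta(S'+t-c)\prod_{j\ge2}\theta(u_j-t),\qquad P^t=\prod_{j\ge2}\theta(u_j-t)\theta(u_j+t-c).
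\end{equation}
The $p\times p$ matrix $\big(P^{u_k}(\hat u_i)\big)$ is diagonal with nonzero entries. On the other hand, $\cP=S^{p-1}\Theta_{2,c}$ for $b=2$, and for $b=1$ multiplication by $\prod_{2\le i<j}\theta(u_i-u_j)$ embeds $\cP$ in $\Lambda^{p-1}\Theta_{p,c}$. Hence for $b>0$ we have $\dim\cP=p$, and any basis $P_1,\dots,P_p$ satisfies
\begin{equation}\label{det}
\det\big(P_j(\hat u_i)\big)\not\equiv0 .
\end{equation}

\begin{thm}\label{main}
Let $n\ge5$, and let $\eta$ have infinite order. For $f,f'\in J$ linearly independent modulo $Z$, the following are equivalent:
\begin{enumerate}
\item[(a)] $[f,f']=0$;
\item[(b)] $[\phi_p(f),\phi_p(f')]=0$;
\item[(c)] $f,f'\in H_G$ for an admissible $G$.
\end{enumerate}
\end{thm}

The space $H_G$ is determined by any one of its nonzero symbols $F$: it consists of the elements of $J$ whose symbol $F'$ has $F'/F$ independent of $u_1$. So the $H_G$ are exactly the maximal commutative subspaces of $J$ of dimension at least two modulo $Z$. Those of dimension at least three modulo $Z$ have $b>0$.

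The implication (a)$\Rightarrow$(b) is trivial. We prove the others in the next two subsections.

\subsection{Equivalence of (b) and (c)}\label{nec}

Let $F,F'$ be the symbols of $f,f'$. By \eqref{first}, the coefficient of $T_1^2$ in the commutator vanishes exactly when the elliptic function $R=F'/F$ is independent of $u_1$. Assume this. Then $R(u')$ is symmetric and nonconstant. Put $u''=(u_3,\dots,u_p)$ and
\[
\omega=\frac{R(u_1,u'')-R(u_2,u'')}{\theta(u_1-u_2)},\qquad g_i=F_i\,\omega .
\]
Up to a nonzero factor, the coefficient of $T_1T_2$ is
\begin{equation}\label{T12}
\frac{F_1T_1(F_2')-F_1'T_1(F_2)}{\theta(u_2-u_1-h)}-\frac{F_2T_2(F_1')-F_2'T_2(F_1)}{\theta(u_1-u_2-h)} .
\end{equation}
Hence (b) amounts to
\begin{equation}\label{coc}
g_1T_1(g_2)=g_2T_2(g_1).
\end{equation}

\emph{(c)$\Rightarrow$(b).} Let $F=GP$ and $F'=GP'$. The identity $G_1T_1(G_2)=G_2T_2(G_1)$ holds factor by factor. The functions $P,P'$ have order two in each variable. So by \eqref{wedge}, $P(u_1,u'')P(u_2,u'')\omega$ depends only on $u_1+u_2$ and $u''$. These two facts give \eqref{coc}.

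\emph{(b)$\Rightarrow$(c).} Fix a generic $u''$. Call an irreducible curve in $\cE^2$ \emph{oblique} if it is not a fibre of either projection. The function $\omega$ has no oblique poles.

Consider the orbit of an oblique component of $F_1=0$ under $\ZZ^2=\langle T_1,T_2\rangle$, and let $H$ be its stabilizer. The parts of the divisors of $g_1,g_2$ in this orbit are elements $x_1,x_2\in\ZZ[\ZZ^2/H]$ with nonnegative coefficients. Denote their sums of coefficients by $|x_1|>0$ and $|x_2|$. By \eqref{coc}, $x_1+T_1x_2=x_2+T_2x_1$. Apply the linear extension of a homomorphism $\chi=(\chi_1,\chi_2):\ZZ^2/H\to\ZZ$. We get
\[
\chi_1|x_2|=\chi_2|x_1| .
\]
If $H=0$, the choice $\chi=(0,1)$ gives a contradiction. So the curve is invariant under a nonzero translation $(ih,jh)$, and hence under the Zariski closure of the group it generates. It is therefore given by $\chi_1u_1+\chi_2u_2=\const$, with coprime nonzero $\chi_1,\chi_2$. Moreover $(|x_1|,|x_2|)$ is an integer multiple of $(\chi_1,\chi_2)$, and we can take $\chi_1,\chi_2>0$.

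Suppose that $\chi_1\ne\chi_2$. Then $\omega$ vanishes on no curve of the orbit. Indeed, the functions $R(x+\chi_2t,u'')$ and $R(y-\chi_1t,u'')$ of $t$ have different degrees, so they cannot coincide. Thus, counting multiplicities, $F_1$ has at least $\chi_1$ components of this slope, and $F_2$ has at least $\chi_2$. The latter give at least $\chi_2$ components of $F_1$ of slope $(\chi_2,\chi_1)$. All other components contribute nonnegatively to the coefficient of $u_1u_2$ in the index of $F_1$. That coefficient is then at least $2\chi_1\chi_2(\chi_1+\chi_2)\ge12$. By \eqref{index} it equals $4\delta\le8$. So every oblique component is $u_1+u_2=\const$.

Now take a component of $F=0$ in $\cE^p$ which is not invariant along $\ve_1$. We have shown that it is invariant along $\ve_2$ or along $\ve_1-\ve_2$. The same holds with any $j\ge2$ in place of $2$. So this component is $u_I=\const$ for some $I\ni1$. By symmetry in $u'$, all such components together form the divisor of a product $G$ as above.

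The entire function $F/G$ has degree zero along $\ve_1$, so it is $e^{2\pi ilu_1}P(u')$ for an integer $l$. Absorb the exponential into $\Psi_1$. Then \eqref{adm} holds, after changing $c_1$ by an integer if necessary. Also $b\ge0$, since the quadratic part of \eqref{Pindex} is nonnegative. Finally $RP=F'/G$ is independent of $u_1$, and so it has no poles. This proves (c). \qed

\subsection{Proof that (c) implies (a)}\label{suff}

Let $f,f'\in H_G$ and $D=[f,f']$. We know that $\phi_p(D)=0$. We will show that $H_G$, divided by a Casimir element, is closed under commutators, and then apply Proposition \ref{trace}.

\emph{Step 1: a partial specialization.} Take $q=p-1$ and $\mu=(\delta,\dots,\delta)+\ve_i$. By \eqref{supp}, the function $f_\mu(u;y_1,\dots,y_\delta)$ has no poles in the $y_a$. It lies in a space $S^\delta\Theta_{5-\delta}$ which depends on $u$ but not on $i$.

Restriction to strings of length $\delta$ identifies this space with a space $\Theta_{2\delta+2}$. This is trivial for $\delta=1$. For $\delta=2$, both spaces have dimension six, and the restriction is injective by \eqref{dir} with $n=3$. Denote the inverse by $A\mapsto\widehat A$; it depends holomorphically on $u$. Comparing with \eqref{sigma}, we get
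\begin{equation}\label{hat}
f_\mu(u;\cdot)=\const\cdot\frac{\widehat{F_i}}{\prod_{j\le p-1,\ j\ne i}\theta(u_i-u_j)},
\end{equation}
where $F_i$ is regarded as a function of $u_p$.

\emph{Step 2: divisibility.} Now take $q=p+1$. For an exponent $\mu$ of degree $lN$, put $\la=\mu-l(\delta,\dots,\delta)$, so that $e^\mu$ shifts $u$ by $h\la$. Put
\[
G_\la=\prod_{I\subsetneq\{1,\dots,p+1\}}\ \prod_{0\le r<\la_I}\Psi_{|I|}(u_I+rh),\qquad\la_I=\sum_{i\in I}\la_i .
\]
Call an operator \emph{divisible} if the coefficient of each $e^\mu$ is $G_\la$ times a function with poles only on hyperplanes $u_i-u_j=\const$. Products of divisible operators are divisible, because $G_{\la+\la'}(u)$ divides $G_\la(u)G_{\la'}(u+h\la)$.

The operator $\phi_{p+1}(f)$ is divisible. To see this, we need only check those $\la$ which have a positive entry. Up to permutation these are $\ve_1-\delta\ve_{p+1}$ and, for $\delta=2$, also $\ve_1-\ve_p-\ve_{p+1}$. In the first case $G_\la=G$. In the second, $G_\la$ is the product of the factors of $G$ not involving $u_p$, and it divides $\widehat{F_1}$ in \eqref{hat}. The same holds for $f'$. Hence $G_\la$ divides $\sigma(D)$ if $D\ne0$ and $\la$ corresponds to $\mu=\mu(D)$.

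\emph{Step 3: the leading partition of $D$.} Suppose $D\neq0$. We have $\mu_{p+1}\ge1$, so by \eqref{dir} either $\mu=2\gamma$ or $\mu_{p+1}=1$. In the latter case $\la_1+\dots+\la_p=1$. By \eqref{supp}, the positive entries of $\la$ have sum at most $2$. So $(\la_1,\dots,\la_p)$ is one of
\[
\ve_1,\qquad2\ve_1-\ve_p,\qquad\ve_1+\ve_2-\ve_p\quad(p\ge3).
\]

In the second case, $\sigma(D)$ has degree $3(\delta-1)$ along $\ve_p-\delta\ve_{p+1}$, by \eqref{dir}. The factors of $G_\la$ with $\{1,p\}\subset I\subset\{1,\dots,p\}$ already have degree $\Sigma_2=2\delta>3(\delta-1)$. This case is impossible.

In the third case, $\sigma(D)$ has degree $2n$ along $\ve_1-\ve_2$, by \eqref{form}. The factors of $G_\la$ for which $I\subset\{1,\dots,p-1\}$ contains exactly one of $1,2$ have degree $2(\Sigma_1-2\Sigma_2+\Sigma_3)=2(n+b)$. So this case is impossible when $b>0$.

\emph{Step 4: the third case when $b=0$.} Take $q=p-1$ and $\kappa=(2\delta,\dots,2\delta)+\ve_1+\ve_2$. It suffices to show that $D_\kappa(u;\cdot)=0$ for generic $u$.

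In \eqref{spec}, only the two splittings of $\kappa$ into $(\delta,\dots,\delta)+\ve_1$ and $(\delta,\dots,\delta)+\ve_2$ contribute. Their factors lie in the same two spaces $S^\delta\Theta_{5-\delta}$. By \eqref{hat}, $D_\kappa$ is a multiple of $\Pi(t)$, where
\[
\Pi\big(A(x)A'(y)\big)=\widehat A\circ\widehat{A'}(\,\cdot-\delta h).
\]
Here $t(x,y)$ is the expression \eqref{T12}, with $u_p=x$ in the first factor of each product and $u_p=y$ in the second.

Since $b=0$, the part of $F_1$ which involves $u_p=x$ has the form
\[
\Phi(u_1+u_2+x)\,\Psi(u_1+x)\,P(u_2+x).
\]
Here $\Phi$ has order $\Sigma_3=2\delta-2$, and $\Psi,P$ have order $2$. Put $w=u_2-u_1$. By \eqref{wedge}, up to a factor independent of $x$ and $y$,
\[
t=\Phi(u_1+u_2+x)\,\Phi(u_1+u_2+y+h)\,\theta(x+y-c')\,t_0
\]
for some $c'$, where
\begin{multline*}
t_0=\frac{\Psi(u_1+x)\Psi(u_2+y)\theta(x-y+w-h)}{\theta(w-h)}\\
+\frac{\Psi(u_2+x)\Psi(u_1+y)\theta(x-y-w-h)}{\theta(w+h)} .
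\end{multline*}
The function $t_0$ vanishes at $x=y$. Its index shows that $t_0=\theta(x-y)\,r(x,y+h)$, with $r\in\Theta_{2,c''}\otimes\Theta_{2,c''}$ for some $c''$. Substitution gives
\[
r(y+w,y)=r(y,y+w)=\frac{\Psi(u_2+y)\Psi(u_2+y-h)\theta(2w)}{\theta(w+h)\theta(w-h)} .
\]
By \eqref{wedge}, the antisymmetric part of $r$ is therefore zero. So $r$ is a sum of terms $r_j(x)r_j(y)$, and $t$ is a sum of terms
\[
t'=M(x)M(y+h)\big(A(x)A'(y)-A'(x)A(y)\big),
\]
with $A,A'\in\Theta_{2,c'}$ and $M$ of order $2\delta$.

Consider $\Pi(t')\in S^{2\delta}\Theta_{5-\delta}$. It vanishes on strings of length $2\delta$, because $t'(x,x)=0$. If it is nonzero, Lemma \ref{lead} with $n=5-\delta$ shows that its leading partition is $(2\delta-1,1)$. The same lemma shows that $\sigma(\Pi(t'))$ has degree $3(\delta-1)$ along $(1,-\delta)$.

Evaluate $\Pi(t')$ on a string of length $2\delta-1$ starting at $x$, and one further point. In each surviving term, either the first factor is evaluated on the string of length $\delta$ starting at $x$, or the second is evaluated on the one starting at $x-h$. In both cases the term is divisible by $M(x)$, which has order $2\delta>3(\delta-1)$. Hence $\Pi(t')=0$, and $D_\kappa=0$.

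\emph{Step 5: conclusion.} We have shown that $D=0$, or $\mu(D)=\beta+\gamma$, or $\mu(D)=2\gamma$. In the second case $\sigma(D)/G$ is entire and symmetric in $u'$. Its index shows that it belongs to $\cP\otimes\sigma(Z)$. By Lemma \ref{lift}, $\lt(D)$ is then the leading term of an element of $ZH_G$. So in all cases
\[
D\in ZH_G+D',\qquad\text{where $D'=0$ or $\mu(D')=2\gamma$.}
\]
Fix $0\ne C\in Z$. If $D'\neq0$, then $\lt(D')=x(s)\lt(C)^2$ for an elliptic function $x$. No leading partition in degree $2N$ is smaller than $2\gamma$.

Let $n$ be odd. Then $\lt(C)$ commutes with $\lt(D')$ and shifts $s$ by $-h$. So $x$ is constant and $D'\in\CC C^2$. Thus $\phi_{p+1}(H_G)\phi_{p+1}(C)^{-1}$ is a finite-dimensional Lie subalgebra of $\widehat\cR_{p+1}$. By Proposition \ref{trace}, $D=0$.

Let $n$ be even. Then $\phi_{p+1}(D')$ and the elements of $\phi_{p+1}(Z)$ consist of their leading terms alone. As $s$ is central, we may restrict all coefficients to a generic hyperplane $s=s_0$. This gives a crossed product over $\cE^p$. In it $Z$ becomes $\CC C$, and $D'$ becomes a multiple of $C^2$. By Proposition \ref{trace}, applied to the image of $H_GC^{-1}$, the operator $\phi_{p+1}(D)$ vanishes at $s=s_0$. Hence $D=0$. Theorem \ref{main} is proved. \qed

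\subsection{Centralizers}

Let $A_G\subset Q$ be the subalgebra generated by $H_G$.

\begin{thm}\label{centr}
Let $n\ge5$, let $\eta$ have infinite order, and let $G$ be admissible with $b>0$. Then $A_G$ is a polynomial algebra in $\dim H_G=\lfloor n/2\rfloor+1$ variables. For every $a\in A_G$ outside $\CC[Z]$,
\[
\{k\in Q:\ [k,a]=0\}=A_G .
\]
In particular, $A_G$ is the only maximal commutative subalgebra of $Q$ containing $a$.
\end{thm}

\begin{proof}
Fix $0\ne C\in Z$. Choose $f_1,\dots,f_p\in H_G$ with symbols $GP_1,\dots,GP_p$, where the $P_j$ form a basis of $\cP$.

\emph{Step 1: leading terms in $A_G$.} The function $t\mapsto P^t(u')$ in \eqref{Pt} vanishes at $u_2,\dots,u_p$. So the rational map $(P_1:\dots:P_p)$ from $\cE^{p-1}$ to $\mathbb P^{p-1}$ is generically finite, and the $P_j$ satisfy no homogeneous relation.

Hence a nonzero polynomial of degree $r$ in a basis of $Z$ and of degree $d$ in the $f_j$, homogeneous in each, has leading term
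\begin{equation}\label{ltA}
\rho(u',s)\,(GT_1)^d\,\lt(C)^r .
\end{equation}
Here $\rho\ne0$ is a form of degree $d$ in the $P_j$. For odd $n$ its coefficients are constants. For even $n$ they are polynomials of degree at most $r$ in $\sigma(C')/\sigma(C)$, where $C,C'$ is a basis of $Z$. Every such $\rho$ occurs. The exponents $r\gamma+d\beta$ are distinct, so $A_G$ is a polynomial algebra on $p+2/\delta=\lfloor n/2\rfloor+1$ generators.

\emph{Step 2: leading terms in the centralizer.} Subtract from $a$ its part in $\CC[Z]$. Then $\lt(a)$ has the form \eqref{ltA} with $d\ge1$. Let $k\ne0$ commute with $a$, and put $\mu=\mu(k)$. Then $\lt(k)$ commutes with $\rho\,(GT_1)^d$.

Use the coordinates $u_1,u',s$. No zero or pole of $T_1^d(\sigma(k))/\sigma(k)$ is invariant along the $u_1$-direction. The same is true of the shifts of $G$. The commutation relation thus forces the divisor of $\rho$ to be invariant under $e^\mu$.

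For odd $n$, $\rho$ is independent of $s$. For even $n$, $e^\mu$ fixes $s$. For generic $s$, the divisor of $\rho(\cdot,s)$ on $\cE^{p-1}$ is ample, by \eqref{Pindex} and $b>0$. So its stabilizer is finite. Since $e^\mu$ shifts $u_j$ by $(n\mu_j-2|\mu|)\eta$, we get $N\mu_j=\delta|\mu|$ for $2\le j\le p$. As $N$ and $\delta$ are coprime, this and \eqref{dir} give
\begin{equation}\label{shape}
\mu=r'\gamma+d'\beta,\qquad r',d'\in\ZZ_{\ge0}.
\end{equation}
Write $\lt(k)=x\,\lt(f_1)^{d'}\lt(C)^{r'}$, with $x$ elliptic. Then $x$ commutes with $\rho\,(GT_1)^d$, so it is independent of $u_1$. Therefore $\lt(k)$ commutes with every $\lt(f_j)$.

\emph{Step 3: initial forms.} For $0\neq g\in Q$, let $\bar g$ be the sum of those terms of $\phi_{p+1}(g)$ whose exponent has the same degree and the same last entry as $\mu(g)$. The map $g\mapsto\bar g$ is multiplicative.

The element $[k,f_j]$ commutes with $a$. If $[\bar k,\bar f_j]$ were nonzero, \eqref{shape} applied to $[k,f_j]$ would force its leading partition to be $\mu+\beta$. This contradicts Step 2. So $X=\bar k\,\bar C^{-r'}$ commutes with all $\bar f_j$.

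The operator $\bar C$ is a single term. By maximality and $S_p$-symmetry, the first $p$ entries of every exponent in $\bar k$ are at least $\mu_p=\delta(r'+d')$. Hence $X$ is a form of degree $d'$ in $T_1,\dots,T_p$.

We have $\bar f_j=\sum_iw_iP_j(\hat u_i)T_i$, with nonzero functions $w_i$ independent of $j$. By \eqref{det}, $T_i=\sum_j\Lambda_{ij}\bar f_j$ for some meromorphic $\Lambda_{ij}$. So the monomials in the commuting operators $\bar f_j$ span the forms in the $T_i$ over the meromorphic functions. Counting in each degree shows that they are a basis.

Write $X=\sum_\alpha x_\alpha\bar f^\alpha$. The $x_\alpha$ are elliptic, because $X$ and the $\bar f^\alpha$ lie in $\cR_{p+1}$. We compute $T_iX$ in two ways:
\[
\sum_{\alpha,j}T_i(x_\alpha)\Lambda_{ij}\bar f_j\bar f^\alpha=T_iX=\sum_j\Lambda_{ij}X\bar f_j=\sum_{\alpha,j}x_\alpha\Lambda_{ij}\bar f_j\bar f^\alpha .
\]
Since the monomials are a basis, this is an identity of polynomials in commuting variables. Cancel the nonzero linear form with coefficients $\Lambda_{ij}$. We get $T_i(x_\alpha)=x_\alpha$ for all $i$, so $x_\alpha$ depends only on $s$.

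\emph{Step 4: descent.} We now have
\[
\lt(k)=\Big(\sum_\alpha x_\alpha(s)P_1^{\alpha_1}\cdots P_p^{\alpha_p}\Big)(GT_1)^{d'}\lt(C)^{r'} .
\]
For odd $n$ the $x_\alpha$ are constant, because $X$ commutes with $\bar C$. For even $n$, apply Lemma \ref{even} with $k'=f_1^{d'}$. The monomials in the $P_j$ are linearly independent, so each $x_\alpha$ is a polynomial of degree at most $r'$ in $\sigma(C')/\sigma(C)$.

By Step 1, $\lt(k)$ is the leading term of an element of $A_G$. Subtract this element and repeat. Only finitely many partitions lie below $\mu$, so $k\in A_G$.
\end{proof}

\section{Examples}

\subsection{The list of all families}\label{list}

For $n=5,6$, conditions \eqref{adm} give $(n_1,n_2)=(n+2,2\delta)$. Let $p\ge3$. If $n_k=0$ for $2<k<p$, we obtain three series, one for each $b=0,1,2$:
\[
n_1=n+4-b-(2-b)(p-1),\qquad n_2=2-b,\qquad n_p=2\delta-2+b .
\]
If $n_k>0$ for some $k$ with $2<k<p$, then $\binom{p-2}{k-2}\le2\delta\le4$, so $p\le6$. Solving \eqref{adm} with $b\ge0$ leaves eight exceptional sequences $(n_1,\dots,n_p)$:
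\[
\begin{array}{c|c|c}
n&b=1&b=0\\\hline
9&(10,0,1,2)&(8,1,1,1),\ (9,0,2,0)\\
10&(11,0,1,0)&\\
11&(12,0,0,1,1)&(9,1,0,1,0),\ (10,0,1,0,1)\\
13&(14,0,0,0,1,0)&
\end{array}
\]
In every case the zeros of the $\Psi_k$ are subject to one relation. So the spaces $H_G$ depend on $\sum n_k-1$ parameters.

\subsection{The Odesskii--Rubtsov family and its companions}

For $n=2m$, the series $b=1$ has symbols
\[
\Psi_1(u_1)\,\theta(S-a_1)\prod_{j\ge2}\theta(u_1+u_j-a_2)\cdot\theta(S'+t-c)\prod_{j\ge2}\theta(u_j-t),
\]
with $\Psi_1$ of order $m+5$. The same formula gives the family for $m=3$. These are the elements $f(u)$ of \cite[Theorem 3.1]{OR} in our normalization, with spectral parameter $t$. By Theorem \ref{centr}, they generate with $Z$ a maximal commutative subalgebra, which is the centralizer of any one of them.

For $n=2p+1$, the analogue asked for in \cite{OR} is obtained by taking $\Psi_1$ of order $p+5$ and replacing $\theta(S-a_1)$ by a theta function of $S$ of order $3$.

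The series $b=2$ gives maximal commutative subalgebras depending on $n+3$ parameters for even $n$, and on $n+5$ for odd $n$. For $n=2m$, their images under $\phi_m$ resemble the $A_{m-1}$ operators of \cite{NNR}. We have not checked that they coincide.

\subsection{The Lenard scheme}

In \cite{Od2}, the curves $y^2=x^3-\frac14g_2x-\frac14g_3$ are embedded in one projective space by the functions $x^i$ and $x^iy$ of pole order at most $n$. The corresponding Poisson brackets are compatible. For $n=2m$, the two Casimir functions of each bracket cut out the union of the spans of the subschemes of length $m-1$ of its curve \cite[\S3]{Od2}. The Lenard Hamiltonians of a pencil are the coefficients in the expansions of these Casimir functions along the pencil.

\begin{prop}
Let $m\ge4$ be even. For any such pencil through $\cE$, some Lenard Hamiltonian lies outside the algebra generated by the limits, as $\eta\to0$, of elements of $J$. Hence the conjecture following Theorem 3.1 of \cite{OR} fails for $n=2m$.
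\end{prop}

\begin{proof}
A limit of elements of $J$ vanishes when three of its arguments coincide, or when two pairs of them do. So, as a polynomial of degree $m$, it vanishes on the span of any $m-2$ points of $\cE$.

Let $\cE'$ be a general curve of the pencil. The vector of a general point $(x,y)\in\cE$ is a combination, with nonzero coefficients, of the vectors of the two points $(x,\pm y')\in\cE'$. So the sum $\xi$ of $m/2\le m-2$ such vectors is a combination of $m$ distinct points of $\cE'$, with all coefficients nonzero.

Subschemes of $\cE'$ of length at most $2m-1$ are linearly independent. Therefore $\xi$ is not in the span of a subscheme of length $m-1$. Some Casimir function of $\cE'$, and hence some Lenard Hamiltonian, is nonzero at $\xi$.
\end{proof}

\section{Discussion and open problems}

Theorem \ref{main} settles commutativity inside $J$. It does not classify commuting elements in the rest of $Q$.

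For $b=0$ and $p\ge3$, the space $H_G$ has dimension only two modulo $Z$, and we have not determined its centralizer. Any further integrals must lie outside $J$.

Our arguments need $\eta$ to have infinite order. We leave open the case of finite order, the extension to the algebras $Q_{n,k}(\cE,\eta)$, and the spectrum of $A_G$ in finite-dimensional representations.

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, Vector bundles over an elliptic curve, Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem{Bu} D. C. Butler, Normal generation of vector bundles over a curve, J. Differential Geom. 39 (1994), 1--34.

\bibitem{ER} B. Enriquez, V. Rubtsov, Commuting families in skew fields and quantization of Beauville's fibration, Duke Math. J. 119 (2003), 197--219.

\bibitem{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, J. Math. Phys. 50 (2009), 095215.

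\bibitem{FO} B. Feigin, A. Odesskii, Sklyanin elliptic algebras, Funct. Anal. Appl. 23 (1989), 207--214.

\bibitem{GR} I. Gaiur, V. Roubtsov, Elliptic Cartier--Foata--Capelli integrability and the Fay identity, arXiv:2612.16577.

\bibitem{HL} M. Herrera, D. Lieberman, Residues and principal values on complex spaces, Math. Ann. 194 (1971), 259--294.

\bibitem{HP} Z. Hua, A. Polishchuk, Elliptic bihamiltonian structures from relative shifted Poisson structures, arXiv:2007.12351.

\bibitem{NNR} B. Nazzal, A. Nedelin, S. S. Razamat, Minimal $(D,D)$ conformal matter and generalizations of the van Diejen model, arXiv:2106.08335.

\bibitem{Ne} B. H. Neumann, On ordered division rings, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem{Od1} A. Odesskii, Elliptic algebras, Russian Math. Surveys 57 (2002), 1127--1162.

\bibitem{Od2} A. Odesskii, Bihamiltonian elliptic structures, Mosc. Math. J. 4 (2004), 941--946.

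\bibitem{OR} A. Odesskii, V. Rubtsov, Integrable systems associated with elliptic algebras, arXiv:math/0404159; Rokko Lectures in Math. 18 (2005), 111--132.

\bibitem{OW} A. Odesskii, T. Wolf, Compatible quadratic Poisson brackets related to a family of elliptic curves, arXiv:1204.1299.

\bibitem{PY} D. Panyushev, O. Yakimova, The argument shift method and maximal commutative subalgebras of Poisson algebras, arXiv:math/0702583.

\bibitem{Ra} E. Rains, Elliptic double affine Hecke algebras, SIGMA 16 (2020), 111.

\end{thebibliography}

\end{document}
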